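\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}
\numberwithin{equation}{section}

\newcommand{\ehk}{e_{\mathrm{HK}}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Frac}{Frac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\vol}{vol}

\begin{document}

\title[Hypersurfaces and limits of $F$-signatures]{Hilbert--Kunz multiplicities, hypersurfaces, and limits of $F$-signatures}
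\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Consider a klt singularity in characteristic zero and the $F$-signatures of its reductions to characteristic $p$. We construct a complex klt hypersurface for which these numbers, taken at the closed points of any arithmetic model, have no limit as $p \to \infty$. We then consider the weaker assertion that the limit exists along generic reductions. We show that it holds for isolated klt hypersurface singularities if and only if the limit Hilbert--Kunz multiplicity exists for every ideal of finite colength in every finitely generated algebra. Both results come from an exact formula, independent of $p$: twice any Hilbert--Kunz multiplicity differs by an integer from the Hilbert--Kunz multiplicity of a hypersurface.
\end{abstract}
\maketitle

\section{Introduction}

In this note we study how the number of Frobenius splittings of a singularity depends on the characteristic. A single splitting makes a pair $(R, f^t)$ sharply $F$-pure, and the supremum of the exponents $t$ for which there is one is the $F$-pure threshold; see \cite{Schwede}. Counting the splittings instead gives the $F$-signature $s(R)$ \cite{HL}, \cite{Tucker} and the $F$-signature function $t \mapsto s(R,f^t)$ \cite{BST}.

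If $f$ is a polynomial in characteristic zero, the $F$-pure thresholds of its reductions converge to its log canonical threshold. It is expected that the $F$-signatures of the reductions of a klt singularity converge too; see \cite{CST}, \cite{CSTZ} and \cite{LP}. The corresponding problem for the Hilbert--Kunz multiplicity $\ehk$ of an arbitrary ring is older. Limits are known to exist for two-dimensional graded domains \cite{Trivedi} (also see \cite{BLM}), and for special equations such as diagonal hypersurfaces and simple singularities \cite{GM}, \cite{CSTZ}, \cite{CR}.

The reductions of a singularity are indexed by the points $\sigma$ of $\Spec A$, where $A$ is a finitely generated $\bZ$-algebra, and the expectation can be read in two ways. The \emph{uniform} reading asks for a limit over all closed points of some dense open subset of $\Spec A$, as their characteristic tends to infinity. This is what happens for the $F$-pure threshold; see \cite{MZ}. The \emph{generic} reading asks for a limit only along sequences of points which eventually leave every proper closed subset. The two agree over a number field. We show that the uniform reading is false.

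\vskip 10pt
\noindent{\bf Theorem \ref{NoLimit}.} {\it There is a quasi-homogeneous complex polynomial $h$, defining a klt singularity at the origin, with the following property. Let $A \subseteq \bC$ be any finitely generated ring containing its coefficients and let $U \subseteq \Spec A$ be any nonempty open set. Then there is a $\gamma > 0$ such that, for every $p \gg 0$, $U$ contains closed points $\sigma, \sigma'$ of characteristic $p$ with $s(h_{\sigma'}) - s(h_\sigma) \geq \gamma$.}
\vskip 10pt

Here and below, $s(h)$ and $\ehk(h)$ refer to the local ring of $\{h = 0\}$ at the origin. The same example shows that the upper and lower limit $F$-signatures are not constructible functions in families of klt singularities; see Corollary \ref{NotConstructible}. This separates them from the normalized volume, which is constructible \cite{Xu}.

The main tool is a reduction of Hilbert--Kunz multiplicities to hypersurfaces that does not depend on the characteristic. Let $K$ denote the fraction field of $A$.

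\vskip 10pt
\noindent{\bf Theorem \ref{Hypersurface}.} {\it Let $R$ be a finitely generated $K$-algebra of positive dimension and $I \subsetneq R$ an ideal of finite colength. There are a polynomial $F$ over $K$ and an integer $\nu$ such that $\ehk(F_\sigma) = 2\, \ehk(I_\sigma) + \nu$ for general $\sigma$.}
\vskip 10pt

This should be compared with \cite{Brenner}, where Brenner passes from modules to ideals, and from ideals to maximal ideals, with no control on the codimension of the resulting ring.

One might hope that the generic reading is easier for $F$-signatures than for Hilbert--Kunz multiplicities, since klt singularities are so special. Theorem \ref{Hypersurface} leads to the opposite conclusion.

\vskip 10pt
\noindent{\bf Corollary \ref{Equivalence}.} {\it Fix a generic sequence of points of $\Spec A$. The $F$-signatures of all isolated klt hypersurface singularities over $K$ converge along it if and only if the Hilbert--Kunz multiplicities of all ideals of finite colength in all finitely generated $K$-algebras do. The same is true with ``quasi-homogeneous'' in place of ``isolated''.}
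\vskip 10pt

We do not decide whether these equivalent statements hold. In particular, the existence of the limit for singularities defined over $\bQ$ remains open.

Several ingredients are borrowed. The Jordan block computations in Section \ref{SectionSignature} follow Han and Monsky \cite{HM}, and integral formulas of the same kind as Proposition \ref{Moments} are developed in \cite{CSTZ} and \cite{Meng}. Differentiating a containment in a Frobenius power, as in Lemma \ref{Slope}, is a familiar device; see for example \cite{BS}. Lemma \ref{Perturb} is an explicit special case of the $\fm$-adic continuity studied in \cite{PS}. The jumping negative curves of Section \ref{SectionExample} are in the spirit of \cite{Lesieutre}, and jumps of Hilbert--Kunz multiplicity on a dense set in a fixed characteristic go back to \cite{MonskyQuartics}.

\section{Hilbert--Kunz multiplicities of hypersurfaces}

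Throughout, $k$ is an algebraically closed field of characteristic $p > 0$, $q$ is a power of $p$, and $\ell$ denotes dimension over $k$. Suppose $R$ is a finitely generated $k$-algebra, $I$ is an ideal of finite colength, and $N$ is a finitely generated module of dimension at most $d$. By \cite{Monsky}, the limit
\[
e_d(I; N) = \lim_{q \to \infty} \ell(N/I^{[q]}N)/q^d
\]
exists and is additive on short exact sequences. If $\dim N < d$, then $\ell(N/I^{[q]}N) = O(q^{d-1})$. We write $\ehk(I) = e_{\dim R}(I;R)$.

\begin{definition}
Let $A$ be a finitely generated domain of characteristic zero with fraction field $K$. An algebra, ideal or polynomial over $K$ spreads out over a nonempty open subset of $\Spec A$. For a point $\sigma$ of this subset, a subscript $\sigma$ denotes base change to an algebraic closure of its residue field.

A statement holds \emph{for general $\sigma$} if it holds at every point of positive characteristic, closed or not, in some nonempty open subset of $\Spec A$. A sequence of points of positive characteristic is \emph{generic} if every nonempty open subset contains all but finitely many of its terms.
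\end{definition}

The following lemma replaces an ideal by one with a single generator beyond a system of parameters.

\begin{lemma}
\label{OneGenerator}
Suppose $R$ is a $k$-algebra which is finite of rank $r$ over a polynomial subring $D = k[u_1, \dots, u_d]$, $d \geq 1$. Let $I = (a_1, \dots, a_c)$, $c \geq 2$, be an ideal containing the $u_i$. In the polynomial ring $R[w] = R[w_1, \dots, w_c]$, set
\[
f = \sum_{i=1}^c a_i \prod_{j \neq i} w_j, \qquad J = (u_1, \dots, u_d, w_1^2, \dots, w_c^2, f).
\]
Then $\ehk(J) = 2\, \ehk(I) + (2^c - 2) r$.
\end{lemma}
\begin{proof}
We show that
\[
e_{d+c}(J; N[w]) = 2e_d(I;N) + (2^c-2) \rank_D N
\]
for every finitely generated $R$-module $N$. Both sides are additive and vanish if $\dim N < d$. Thus we may assume that $N$ is a quotient domain of $R$ of dimension $d$. Set $M = N/(u_1^q, \dots, u_d^q)N$, and note that $\ell(M)/q^d \to \rank_D N$ and $M/I^{[q]}M = N/I^{[q]}N$.

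Write $W_i = w_i^q$. As a module over $R[W]$, the quotient $M[w]/(w_1^{2q}, \dots, w_c^{2q})$ is a direct sum of $q^c$ copies of $M[W]/(W_1^2, \dots, W_c^2)$. On the latter, multiplication by
\[
f^q = \sum_i a_i^q \prod_{j \neq i} W_j
\]
raises the degree in $W$ by $c-1$. It is therefore zero except on degrees $0$ and $1$. On degree $0$ it is the map $M \to M^{\oplus c}$ with components $a_i^q$. On degree $1$ it is the map $M^{\oplus c} \to M$ with the same components. Hence
\begin{equation}
\label{Count}
\ell(N[w]/J^{[q]}N[w]) = q^c \left( (2^c-2)\ell(M) + \ell(M/I^{[q]}M) + \ell(0 :_M I^{[q]}) \right).
\end{equation}
It remains to see that the last two lengths differ by $O(q^{d-1})$.

Choose a nonzero $D$-linear map $\lambda : N \to D$. Since $N$ is a domain, the form $\lambda(ab)$ is nondegenerate over $\Frac D$. Clearing denominators in a pair of dual bases, we find $b_i, b_i' \in N$ and $0 \neq \delta \in D$ such that
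\[
\delta a = \sum_i \lambda(a b_i')\, b_i \quad \text{for all } a \in N.
\]
Define a symmetric $k$-bilinear form on $M$ by sending $(a,b)$ to the coefficient of $(u_1 \cdots u_d)^{q-1}$ in $\lambda(ab)$. If $a$ lies in its radical $M^\perp$, then $\lambda(ab) \in (u_1^q, \dots, u_d^q)$ for all $b$, and so $\delta a = 0$ in $M$. Therefore
\[
\ell(M^\perp) \leq \ell(0:_M \delta) = \ell(M/\delta M) = O(q^{d-1}).
\]
Now $(I^{[q]}M)^\perp = (M^\perp :_M I^{[q]})$. The dimension of the left side is within $\ell(M^\perp)$ of $\ell(M/I^{[q]}M)$. The dimension of the right side is within $c\,\ell(M^\perp)$ of $\ell(0:_M I^{[q]})$. Dividing (\ref{Count}) by $q^{d+c}$ finishes the proof.
\end{proof}

We call a polynomial \emph{quasi-homogeneous} if it is homogeneous for some positive weights on the variables.

\begin{theorem}
\label{Hypersurface}
Let $R$ be a finitely generated $K$-algebra of positive dimension and $I \subsetneq R$ an ideal of finite colength. There are a nonzero polynomial $F$ over $K$, vanishing at the origin, and an integer $\nu$ such that
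\[
\ehk(F_\sigma) = 2\, \ehk(I_\sigma) + \nu
\]
for general $\sigma$. If $R$ is positively graded with $R_0 = K$ and $I$ is homogeneous, then $F$ can be chosen quasi-homogeneous.
\end{theorem}
\begin{proof}
Take a Noether normalization $K[x_1, \dots, x_d] \subseteq R$. Since $I$ has finite colength, it contains a nonconstant monic polynomial $u_i$ in $x_i$ for each $i$. Then $R$ is finite over $K[u_1, \dots, u_d]$, say of rank $r$. Choose generators $a_1, \dots, a_c$ of $I$ with $c \geq 2$, and define $f$ and $J$ as in Lemma \ref{OneGenerator}.

Set $B = K[u_1, \dots, u_d, t_1, \dots, t_c]$ and $Q = B[z]$. We make $S = R[w]$ into a $Q$-algebra by $t_i \mapsto w_i^2$ and $z \mapsto f$. Then $S$ is finite over $B$, and the ideal $\fm \subseteq Q$ of the origin generates $J$.

Let $F$ be the characteristic polynomial of multiplication by $f$ on $S \otimes_B \Frac B$. Since $f$ is integral over the normal domain $B$, $F$ is a monic element of $B[z]$. Its zero set lies in the support of $S$ and surjects onto $\Spec B$. Since $f$ is nilpotent modulo the $t_i$, it follows that $F \in \fm$.

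Choose $0 \neq \delta \in B$ such that $S[1/\delta]$ is free over $B[1/\delta]$, and spread out a basis. At every point $\sigma$ of a suitable nonempty open subset of $\Spec A$, $R_\sigma$ is finite of rank $r$ over the polynomial ring in the $u_i$, $\delta_\sigma \neq 0$, and $F_\sigma$ is the characteristic polynomial of $f_\sigma$.

The modules $S_\sigma$ and $Q_\sigma/(F_\sigma)$ are finite over $B_\sigma$, and they acquire the same composition factors over $(\Frac B_\sigma)[z]$. In other words, they have the same length at every prime of $Q_\sigma$ of dimension $d + c$. When $\sigma$ has positive characteristic, additivity and Lemma \ref{OneGenerator} give
\[
\ehk(F_\sigma) = e_{d+c}(\fm; S_\sigma) = \ehk(J_\sigma) = 2\,\ehk(I_\sigma) + (2^c-2)r.
\]

In the graded case, take the $u_i$ to be a homogeneous system of parameters in $I$, take the $a_i$ homogeneous of positive degree, and give $w_i$ the degree of $a_i$. Then $f$ is homogeneous, and so $F$ is quasi-homogeneous.
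\end{proof}

Our next result shows that the graded case is no less general than the local one.

\begin{proposition}
\label{Graded}
Let $R$ and $I$ be as in Theorem \ref{Hypersurface}. There are a standard graded $K$-algebra $S$ and proper homogeneous ideals $J', J''$ of finite colength such that
\[
\ehk(I_\sigma) = \ehk(J'_\sigma) - \ehk(J''_\sigma)
\]
for general $\sigma$.
\end{proposition}
\begin{proof}
Let $S$ be the homogeneous coordinate ring of a projective closure of $\Spec R$, so that $R = S/(x_0 - 1)$. We may assume that the linear forms $x_0, \dots, x_d$ are a system of parameters of $S$. For $1 \leq i \leq d$, let $U_i$ be the homogenization of a nonconstant monic polynomial in $x_i$ that lies in $I$. Then $S$ is finite over $K[x_0, U_1, \dots, U_d]$. Fix a graded presentation of $S$ as a module over this ring and spread it out.

Let $J$ be generated by the $U_i$ and by homogenizations of a set of generators of $I$. For general $\sigma$, $S_\sigma/J_\sigma^{[q]}$ is a finitely generated graded $k[x_0]$-module. Setting $x_0 = 1$ shows that its rank is $\ell(R_\sigma/I_\sigma^{[q]})$.

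The ring $k[x_0, U]/(U_1^q, \dots, U_d^q)$ has a basis over $k[x_0]$ in degrees at most $q \sum_i \deg U_i$. Thus our presentation, together with the $q$th powers of the generators of $J$, gives generators and relations for $S_\sigma/J_\sigma^{[q]}$ over $k[x_0]$ in degrees between $0$ and $Cq$. Here $C$ is a positive integer independent of $\sigma$ and $q$. The torsion submodule $T$ is therefore killed by $x_0^{Cq}$. For $j \geq C$ we obtain
\[
\ell\big(S_\sigma/(J_\sigma, x_0^j)^{[q]}\big) = jq\, \ell(R_\sigma/I_\sigma^{[q]}) + \ell(T).
\]
Since $\dim S = d+1$, we can take $J' = (J, x_0^{C+1})$ and $J'' = (J, x_0^C)$.
\end{proof}

\section{The $F$-signature function}
\label{SectionSignature}

In this section we relate the Hilbert--Kunz multiplicity of one hypersurface to the $F$-signatures of others, with constants that do not involve $p$. We use the following notation. Let $P = k[x_1, \dots, x_n]$, let $\fm$ be the ideal of the origin, and set $M = P/\fm^{[q]}$. For $0 \neq f \in \fm$, Fedder's description of the splittings of a hypersurface \cite{Fedder} gives
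\[
s(f) = \lim_{q \to \infty} \ell(f^{q-1}M)/q^{n-1}.
\]

We will use the fact that a Cohen--Macaulay local ring $(T, \mathfrak{n}, k)$ of dimension $d$ and multiplicity $e$ satisfies $\ell(T/\mathfrak{n}^{[q]}) \leq eq^d$, as one sees from a minimal reduction of $\mathfrak{n}$. In particular,
\begin{equation}
\label{Blocks}
\ell(f^aM/f^{a+1}M) \leq \ell(M/fM) \leq \ord(f)\, q^{n-1} \quad \text{for all } a \geq 0.
\end{equation}

\begin{definition} \cite{BST}
The \emph{$F$-signature function} of $f$ is the continuous function $\psi_f$ on $[0, \infty)$ determined by
\[
\psi_f(a/q) = \ell(f^aM)/q^n.
\]
\end{definition}

This is well defined by the flatness of Frobenius and by (\ref{Blocks}). The function is nonincreasing, is Lipschitz with constant $\ord(f)$, and satisfies $\psi_f(0) = 1$ and $\psi_f(1) = 0$. Notice that $\psi_f(a/q) > 0$ exactly when the map $P_\fm \to P_\fm^{1/q}$ sending $1$ to $f^{a/q}$ splits. In that case $(P_\fm, f^{a/(q-1)})$ is sharply $F$-pure by \cite[Section 3]{Schwede}.

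The slope of $\psi_f$ at zero is $-\ehk(f)$; see \cite{BST}. We need this with a uniform error term.

\begin{lemma}
\label{Slope}
For $0 \leq t \leq 1$ we have $1 - \psi_f(t) \leq t\, \ehk(f)$. If $f$ has degree at most $D$ and has no common factor with one of its partial derivatives, then also
\[
1 - \psi_f(t) \geq t\, \ehk(f) - D^2t^2/2.
\]
\end{lemma}
\begin{proof}
Let $b_j = \ell(f^jM/f^{j+1}M)$. This is the number of Jordan blocks of $f$ on $M$ of size greater than $j$. We have
\[
1 - \psi_f(a/q) = (b_0 + \dots + b_{a-1})/q^n \quad \text{and} \quad b_0/q^{n-1} \to \ehk(f).
\]
Since $b_j \leq b_0$, the first inequality follows. For the second it suffices to show that $b_0 - b_j \leq jD^2q^{n-2}$ whenever $j < q$.

Say $f$ has no common factor with $\delta = \partial f/\partial x_1$. Suppose that $f^j g \in \fm^{[q]}$, and substitute $x_1 + \tau$ for $x_1$. The result lies in $\fm^{[q]}P[\tau] + (\tau^q)$. Modulo $f$, the substitution sends $f$ to $\delta\tau$ plus terms of higher order in $\tau$. Taking the coefficient of $\tau^j$, we find that
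\[
\delta^j g \in \fm^{[q]} + (f).
\]
Thus $\delta^j$ kills the image of $(0:_M f^j)$ in $M/fM$. This image has dimension $b_0 - b_j$, and so
\[
b_0 - b_j \leq \ell(M/(f,\delta^j)M) \leq j\,\ell(M/(f,\delta)M).
\]
Finally, $P_\fm/(f,\delta)$ is either zero or a complete intersection of dimension $n-2$ and multiplicity at most $D^2$.
\end{proof}

Next we recover the whole function $\psi_f$ from $F$-signatures of rings. Let $y_1, \dots, y_m$ be new variables and set $M' = k[y]/(y_1^q, \dots, y_m^q)$.

\begin{lemma}
\label{Sum}
Let $g \in k[y]$ be nonzero and vanish at the origin. Then
\[
\ell\big((g-f)^{q-1}(M' \otimes M)\big) = q^n \sum_{a} \psi_f(1 - a/q),
\]
where $a$ runs, with multiplicity, over the sizes of the Jordan blocks of $g$ on $M'$.
\end{lemma}
\begin{proof}
As a $k[g,f]$-module, $M' \otimes M$ is a direct sum of modules $k[g,f]/(g^a,f^b)$ with $a, b \leq q$, one for each pair of blocks. On such a summand, the element
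\[
\omega = (g-f)^{q-1} = \sum_{i=0}^{q-1} g^if^{q-1-i}
\]
is killed by $g - f$. Hence the ideal it generates is spanned by the elements $g^j\omega$, $j \geq 0$. Now $g^j\omega$ is the sum of all monomials of degree $q-1+j$ in $g$ and $f$, and so it is nonzero exactly when $q-1+j \leq a+b-2$. The ideal therefore has dimension $\max(0, a+b-q)$. Summing over the blocks of $f$ gives $\ell(f^{q-a}M)$, as desired.
\end{proof}

\begin{proposition}
\label{Moments}
For every $m \geq 2$,
\[
s(y_1 \cdots y_m - f) = m(m-1) \int_0^1 t^{m-2}\psi_f(t)\, dt.
\]
\end{proposition}
\begin{proof}
For $g = y_1 \cdots y_m$ we have $\ell(g^aM') = (q-a)^m$ when $0 \leq a \leq q$. Thus $g$ has one block of size $q$, and for $1 \leq i < q$ the number of blocks of size $q - i$ is
\[
(i+1)^m - 2i^m + (i-1)^m = m(m-1)i^{m-2} + O(q^{m-3}).
\]
After division by $q^{n+m-1}$, the right side of Lemma \ref{Sum} is, up to $O(1/q)$, a Riemann sum for the stated integral.
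\end{proof}

The last lemma of this section will be used to make the singularities isolated.

\begin{lemma}
\label{Perturb}
Let $f$ and $g$ be as in Lemma \ref{Sum} and let $N > \max(\ord f, \ord g)$. Suppose that $f' \in k[x]$ and $g' \in k[y]$ differ from $f$ and $g$ by terms of order at least $N$. Then
\[
|s(g'-f') - s(g-f)| \leq (m+n)\ord(f)\ord(g)/N.
\]
\end{lemma}
\begin{proof}
If $j \geq nq/N$, then $(f'-f)^j$ is zero on $M$, and so $(f')^{a+j}M \subseteq f^aM$. Thus $\psi_{f'}(t + n/N) \leq \psi_f(t)$, and the same holds with $f$ and $f'$ exchanged. By the Lipschitz property, $|\psi_f - \psi_{f'}| \leq n\ord(f)/N$.

By (\ref{Blocks}), $g$ has at most $\ord(g)q^{m-1}$ blocks. Lemma \ref{Sum} now gives
\[
|s(g-f') - s(g-f)| \leq n\ord(f)\ord(g)/N.
\]
To finish, repeat the argument with the two sets of variables exchanged.
\end{proof}

\section{On the existence of limits}

We now return to characteristic zero. We say that a polynomial $h$ over $K$ is \emph{klt} if it vanishes at the origin and $\{h = 0\}$ is klt there.

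\begin{remark}
\label{Klt}
If $s(h_\sigma) > 0$ for general $\sigma$, then $h$ is klt. Indeed, a local ring with positive $F$-signature is strongly $F$-regular \cite{AL}, and a Gorenstein singularity of strongly $F$-regular type is klt \cite{HW}.

This applies to $h = y_1 \cdots y_m - f$, $m \geq 2$, for every nonzero $f \in K[x]$ vanishing at the origin. In fact $\psi_{f_\sigma}(t) \geq 1 - t\ord(f)$ for general $\sigma$, and so by Proposition \ref{Moments} the numbers $s(h_\sigma)$ have a positive lower bound independent of $\sigma$.
\end{remark}

\begin{theorem}
\label{Approximation}
Let $R$ and $I$ be as in Theorem \ref{Hypersurface} and let $\epsilon > 0$. There are klt polynomials $h_1, \dots, h_l$ over $K$ and rational numbers $c_0, \dots, c_l$ such that
\[
\Big| \ehk(I_\sigma) - c_0 - \sum_{i=1}^l c_i\, s(h_{i,\sigma}) \Big| < \epsilon
\]
for general $\sigma$. The $h_i$ can be chosen to be quasi-homogeneous. Alternatively, they can be chosen to have at most isolated singularities.
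\end{theorem}
\begin{proof}
By Proposition \ref{Graded} and Theorem \ref{Hypersurface}, it is enough to approximate $\ehk(F_\sigma)$ for a quasi-homogeneous polynomial $F$. By additivity we may assume that $F$ is irreducible over $K$. It then has no common factor with a nonzero partial derivative, and the same is true of $F_\sigma$ for general $\sigma$. Set $D = \deg F$ and $\psi = \psi_{F_\sigma}$.

Choose $0 < t_0 < 1$ with $D^2t_0 < \epsilon$. Let $\pi_0 \geq 0$ be a continuous function supported in $[0,t_0]$ with $\int t\pi_0(t)\, dt = 1$. Lemma \ref{Slope} gives
\[
\Big| \ehk(F_\sigma) - \int_0^1 (1-\psi)\pi_0\, dt \Big| \leq D^2t_0/2 < \epsilon/2.
\]
Choose $\pi \in \bQ[t]$ with $|\pi - \pi_0| < \epsilon/4$ on $[0,1]$. Since $0 \leq \psi \leq 1$, replacing $\pi_0$ by $\pi$ changes the integral by less than $\epsilon/4$. By Proposition \ref{Moments}, $\int_0^1 (1-\psi)\pi\, dt$ is a rational linear combination of $1$ and of the numbers $s(y_1 \cdots y_m - F_\sigma)$, with coefficients independent of $\sigma$. The polynomials $y_1 \cdots y_m - F$ are quasi-homogeneous, and they are klt by Remark \ref{Klt}.

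For the last statement, replace each of these finitely many polynomials by
\[
y_1 \cdots y_m + \sum_j y_j^N - F - \sum_i x_i^N
\]
with $N > \max(m, D)$. The leading forms of the partial derivatives are nonzero multiples of powers of the variables, so the critical locus is finite. By Lemma \ref{Perturb}, for $N \gg 0$ the linear combination changes by less than $\epsilon/4$, and the $F$-signatures remain positive for general $\sigma$. In particular the new polynomials are klt.
\end{proof}

\begin{corollary}
\label{Equivalence}
Fix a generic sequence of points $\sigma$ of $\Spec A$. The following statements about convergence along this sequence are equivalent.
\begin{itemize}
\item[(i)] $\ehk(I_\sigma)$ converges for every ideal $I$ of finite colength in every finitely generated $K$-algebra.
\item[(ii)] $\ehk(f_\sigma)$ converges for every nonzero polynomial $f$ over $K$ vanishing at the origin.
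\item[(iii)] $\psi_{f_\sigma}$ converges uniformly for every such $f$.
\item[(iv)] $s(h_\sigma)$ converges for every klt polynomial $h$ over $K$ with an isolated singularity.
\item[(v)] $s(h_\sigma)$ converges for every quasi-homogeneous klt polynomial $h$ over $K$.
\end{itemize}
\end{corollary}
\begin{proof}
Statement (i) is trivial for algebras of dimension zero and for the unit ideal. Thus Theorem \ref{Hypersurface} shows that (ii) implies (i), and Theorem \ref{Approximation} shows that each of (iv) and (v) implies (i). Lemma \ref{Slope}, applied to the irreducible factors of $f$ through the origin, shows that (iii) implies (ii).

Now assume (i). The $F$-signature of a Gorenstein local ring equals $\ehk(\mathfrak{q}) - \ehk(\mathfrak{q} + (u))$, where $\mathfrak{q}$ is a parameter ideal and $u$ generates the socle modulo $\mathfrak{q}$; see \cite{HL}. A choice of $\mathfrak{q}$ and $u$ over $K$ keeps these properties for general $\sigma$. Hence $s(h_\sigma)$ converges for every klt polynomial $h$, which gives (iv) and (v).

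By Proposition \ref{Moments}, every moment of $\psi_{f_\sigma}$ then converges. These functions have a common Lipschitz constant, so every subsequence has a uniformly convergent subsequence. Any two limits have the same moments and are therefore equal. This proves (iii).
\end{proof}

For example, one may take $A = \bZ$ and any infinite set of primes.

\section{$F$-signatures without a limit}
\label{SectionExample}

We first construct a family of ideals whose Hilbert--Kunz multiplicity jumps on each of infinitely many curves, by an amount bounded below independently of $p$.

Let $E$ be an elliptic curve over $\bQ$, spread out over an open subset of $\Spec \bZ$. Let $\Spec A$ be a nonempty affine open subscheme of $E \times E$ disjoint from the zero section. The abelian scheme $(E \times E)_A$ has a tautological section $x$ disjoint from $0$. Let $X$ be its blowup along $0$ and $x$, with exceptional divisors $Z_1$ and $Z_2$.

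Write $\Phi$, $\Phi'$ and $\Delta$ for the pullbacks to $X$ of $0 \times E$, $E \times 0$ and the diagonal. Let $\Lambda$ be the lattice with basis $\Phi, \Phi', \Delta, Z_1, Z_2$. Intersection numbers in $\Lambda$ are the same on all fibers. For $m \geq 1$, let $C_m \subseteq E \times E$ be the graph of multiplication by $m$. By the theorem of the cube, its pullback is numerically equivalent to $(m^2-m)\Phi + (1-m)\Phi' + m\Delta$. We have $C_m^2 = 0$ and $C_m \cdot \Phi = 1$. We also regard $C_m$ as a closed subset of the base $\Spec A$.

Choose linearly independent $H_1, \dots, H_5 \in \Lambda$ that are very ample on $X_K$, and use them to identify $\Lambda_\bR$ with $\bR^5$. For $v \in \bZ^5$ write $H_v = \sum v_iH_i$, and set $\one = (1,1,1,1,1)$. Define
\[
R = \bigoplus_{v \in \bZ_{\geq 0}^5} H^0(X_K, H_v).
\]
This is the section ring of the ample tautological line bundle on $\mathbb{P}(\bigoplus_i \mathcal{O}(H_i))$. It is therefore a finitely generated domain of dimension $7$. Choose $g_1, g_2 \in H^0(X_K, H_\one)$ whose divisors have no common component, and set
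\[
I = (g_1, g_2) + R_{\geq 13},
\]
where the subscript refers to total degree.

By Serre vanishing and generic base change, we may shrink $A$ so that the graded pieces of $R_A$ are locally free and their formation commutes with base change. We may also assume that on every fiber the $H_i$ are ample and $g_1, g_2$ have no common component. For a prime $p$ that is not a unit in $A$, let $\eta_p$ denote the generic point of the irreducible scheme $\Spec A/pA$.

\begin{lemma}
\label{Jump}
For every $m \geq 1$ there is a $\gamma_m > 0$ such that
\[
\ehk(I_\sigma) \geq \ehk(I_{\eta_p}) + \gamma_m
\]
for every prime $p$ and every point $\sigma \in C_m$ of characteristic $p$.
\end{lemma}
\begin{proof}
Write $\eta = \eta_p$ and consider the classes
\[
L = 2C_m + \tfrac{3}{2}\Phi - Z_1 - Z_2, \qquad \Gamma = C_m - Z_1 - Z_2.
\]
We have $\Gamma^2 = -2$, $L \cdot \Gamma = -1/2$, $L \cdot \Phi = 2$ and $\Gamma \cdot \Phi = 1$.

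On $X_\sigma$ the class $\Gamma$ is represented by a curve, because $C_m$ passes through both $0$ and $x$. On $X_\eta$ the class $L$ is nef. Indeed, there $x \notin C_m$, so $L$ is the sum of the nef class $\frac{3}{2}\Phi$ and the strict transforms of the disjoint curves $C_m$ and $C_m + x$. Its degree on each of these two curves is $1/2$.

For $\epsilon > 0$, set
\[
\mathcal{W} = \Big\{ L + \sum_i \epsilon_iH_i \;\Big|\; \epsilon/2 \leq \epsilon_i \leq \epsilon \Big\}.
\]
Fix $\epsilon$ so small that every class in $\mathcal{W}$ has degree at most $-1/4$ on $\Gamma$. Then fix $\rho > 0$ so small that $\rho\mathcal{W} \subseteq [-1/2,1/2]^5$. Neither choice depends on $p$ or $\sigma$.

Let $v \in \bZ^5 \cap q\rho\mathcal{W}$. On $X_\eta$, the divisor $H_v$ is the sum of a nef divisor and a multiple of $H_1$ that grows with $q$. By Fujita's vanishing theorem \cite{Fujita} it has no higher cohomology for $q \gg 0$. Thus
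\[
h^0(X_\eta, H_v) = H_v^2/2 + O(q),
\]
uniformly in $v$.

On $X_\sigma$, set $a = \lfloor \rho q/8 \rfloor$. The divisor $K_{X_\sigma} - H_v + a\Gamma$ has negative intersection with the nef class $\Phi$, and so $H^2(X_\sigma, H_v - a\Gamma) = 0$. Riemann--Roch gives
\begin{align*}
h^0(X_\sigma, H_v) \geq h^0(X_\sigma, H_v - a\Gamma) & \geq H_v^2/2 - a\,H_v \cdot \Gamma - a^2 + O(q) \\
& \geq H_v^2/2 + \rho^2q^2/64 + O(q).
\end{align*}

The multidegree $v + 2q\one$ has total degree less than $13q$, so in that multidegree $I^{[q]}$ agrees with $(g_1^q, g_2^q)$. Since $g_1$ and $g_2$ have no common component, the relations between $g_1^q$ and $g_2^q$ in that multidegree are the sections of $H_v$. Therefore, on either fiber,
\[
\ell\big((R/I^{[q]})_{v+2q\one}\big) = \ell(R_{v+2q\one}) - 2\,\ell(R_{v+q\one}) + h^0(H_v).
\]
The first two terms are the same at $\sigma$ and at $\eta$. Hence the left side is larger at $\sigma$ by at least $\rho^2q^2/64 + O(q)$. In every other multidegree, the length at $\sigma$ is at least the length at $\eta$ by semicontinuity.

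There are $\vol(\rho\mathcal{W})q^5 + O(q^4)$ choices of $v$. Summing and dividing by $q^7$ proves the lemma with $\gamma_m = \rho^2\vol(\rho\mathcal{W})/64$.
\end{proof}

Let $F$ be the quasi-homogeneous polynomial that Theorem \ref{Hypersurface} associates to $(R,I)$. Shrink $A$ so that the conclusion of that theorem holds at every point of positive characteristic, and so that $F$ specializes at every point to the characteristic polynomial described in its proof. Fix an embedding $K \subseteq \bC$.

\begin{theorem}
\label{NoLimit}
The polynomial $h = y_1y_2 - F$ is quasi-homogeneous and klt. Let $A' \subseteq \bC$ be any finitely generated ring containing its coefficients, and let $U \subseteq \Spec A'$ be any nonempty open set. Then there is a $\gamma > 0$ such that, for every $p \gg 0$, $U$ contains closed points $\sigma, \sigma'$ of characteristic $p$ with
\[
s(h_{\sigma'}) - s(h_\sigma) \geq \gamma.
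\]
\end{theorem}
\begin{proof}
The polynomial $h$ is quasi-homogeneous because $F$ is, and it is klt by Remark \ref{Klt}.

We first reduce to the case $A' = A$. Let $A''$ be the subring of $\bC$ generated by $A$ and $A'$, and let $U''$ be the preimage of $U$ in $\Spec A''$. The image of $U''$ in $\Spec A$ contains a nonempty open set. Each closed point of that set lifts to a closed point of $U''$, which maps to a closed point of $U$. The $F$-signature is the same at all three points. Thus we may assume that $A' = A$.

The curves $C_m$ are Zariski dense in $(E \times E)_\bQ$. Hence, for some $m$, there is a point $b \in U \cap C_m$ whose residue field is a number field. The fiber of $R_A[w]$ over $b$ is a domain, and so the characteristic polynomial $F_b$ is a power $G^l$ of a polynomial $G$ that is irreducible over this number field.

For every $p \gg 0$, the closure of $b$ contains a closed point $\sigma \in U \cap C_m$ of characteristic $p$. Moreover, for $p \gg 0$, at every such point $F_\sigma = G_\sigma^l$, and $G_\sigma$ has no common factor with one of its partial derivatives.

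Write $\eta = \eta_p$ and $D = \deg F$. We have $\psi_{F_\sigma}(t) = \psi_{G_\sigma}(lt)$ and $\ehk(F_\sigma) = l\,\ehk(G_\sigma)$. Thus for $0 \leq t \leq 1/l$, Lemma \ref{Slope} gives
\[
1 - \psi_{F_\sigma}(t) \geq t\,\ehk(F_\sigma) - D^2t^2/2 \quad \text{and} \quad 1 - \psi_{F_\eta}(t) \leq t\,\ehk(F_\eta).
\]
By Theorem \ref{Hypersurface} and Lemma \ref{Jump}, $\ehk(F_\sigma) - \ehk(F_\eta) \geq 2\gamma_m$. It follows that
\[
\psi_{F_\eta}(t) - \psi_{F_\sigma}(t) \geq \gamma_mt \quad \text{for } 0 \leq t \leq t_0 = \min(1/l,\, 2\gamma_m/D^2).
\]
For all other $t$ we have $\psi_{F_\eta}(t) \geq \psi_{F_\sigma}(t)$, since the rank of a matrix can only drop under specialization. Proposition \ref{Moments} now gives
\begin{equation}
\label{Gap}
s(h_\eta) - s(h_\sigma) = 2\int_0^1 (\psi_{F_\eta} - \psi_{F_\sigma})\, dt \geq \gamma_mt_0^2.
\end{equation}
The right side does not depend on $p$.

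It remains to replace $\eta$ by a closed point. The values of $\psi$ at $0, 1/p, \dots, 1$ are normalized ranks of finitely many matrices over $A/pA$. Hence there is a closed point $\sigma' \in U$ of characteristic $p$ at which they are the same as at $\eta$. The functions $\psi_{F_{\sigma'}}$ and $\psi_{F_\eta}$ are nonincreasing from $1$ to $0$ and agree at these values, so their integrals differ by at most $1/p$. Therefore $|s(h_{\sigma'}) - s(h_\eta)| \leq 2/p$, and $\gamma = \gamma_mt_0^2/2$ works for $p \gg 0$.
\end{proof}

We can also read the example as a family of singularities in characteristic zero. For a point $b \in \Spec A_\bQ$, let $s^-(b)$ and $s^+(b)$ be the lower and upper limits of $s(h_\sigma)$ as $p \to \infty$, where $\sigma$ runs over the generic points of the characteristic $p$ fibers of the closure of $b$; compare with \cite{LP}. Each $h_b$ is klt by Remark \ref{Klt}.

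\begin{corollary}
\label{NotConstructible}
Neither $s^-$ nor $s^+$ is constant on any nonempty open subset of $\Spec A_\bQ$. In particular, neither function is constructible.
\end{corollary}
\begin{proof}
By (\ref{Gap}), both functions are strictly smaller at every closed point $b$ lying on some $C_m$ than they are at the generic point. Such points $b$ are dense.
\end{proof}

The gap in (\ref{Gap}) depends on $b$, and so the example does not contradict the statements in Corollary \ref{Equivalence}. By that corollary, the existence of all limit Hilbert--Kunz multiplicities over $\bQ$ is equivalent to a positive answer to the following question.

\begin{question}
If $h \in \bQ[x_1, \dots, x_n]$ is klt with an isolated singularity, does $s(h_p)$ converge as $p \to \infty$?
\end{question}

\end{document}
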